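\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{remark}[theo]{Remark}

\newcommand\ck{\mathcal{K}}
\newcommand\LS{\operatorname{LS}}
\newcommand\cl{\operatorname{cl}}
\newcommand\cf{\operatorname{cf}}
\newcommand\Col{\operatorname{Col}}
\newcommand\rest{\mathord{\upharpoonright}}
\newcommand\bP{\mathbb{P}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bT{\mathbb{T}}

\title[Tameness from stability]{Tameness from stability, without compact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{abstract elementary classes, Galois types, tameness, stability, inaccessible cardinals, singular compactness}

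\begin{document}

\begin{abstract}
Boney and Unger proved that the tameness of all abstract elementary classes is equivalent to a proper class of almost strongly compact cardinals, and left open whether stability can replace the large cardinals. We address this for classes admitting intersections, which include their examples. If $0^\sharp$ does not exist, such a class is either tame at the first inaccessible above its L\"owenheim--Skolem number, or can be made unstable by highly closed forcing. Consequently it is consistent, relative to a proper class of inaccessibles, that there are no Mahlo cardinals and yet every such class that is stable in all sufficiently large regular cardinals is tame. Amalgamation is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

An abstract elementary class (AEC) is \emph{tame} if its Galois types are determined by their restrictions to submodels of bounded size. Since Grossberg and VanDieren isolated it in \cite{grovan}, tameness has been the standard hypothesis under which stability theory is developed beyond first-order logic. It is also a large cardinal property. Boney derived it from strongly compact cardinals \cite{boney}, Lieberman and Rosick\'y \cite{LRclass} recovered this from the theorem of Makkai and Par\'e on powerful images of accessible functors \cite{makkai-pare}, and Brooke-Taylor and Rosick\'y \cite{BT-R} weakened the hypothesis. Boney and Unger supplied the converse.

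\begin{fact}[\cite{boun}]\label{factbu}
The following are equivalent:
\begin{enumerate}
\item There is a proper class of almost strongly compact cardinals.
\item The powerful image of every accessible functor is accessible.
\item Every AEC is tame.
\end{enumerate}
\end{fact}

Boney and Lieberman \cite{boli} refined this to a level-by-level correspondence, running from weakly compact to strongly compact cardinals. Further examples of non-tame classes have recently been found among abelian groups \cite{hmw}.

The classes used to extract large cardinals in Fact~\ref{factbu} have amalgamation, and they \emph{admit intersections}: every subset of a model lies in a least strong submodel. They are, however, unstable, whereas tameness is chiefly applied to stable classes. Boney and Unger point this out in their introduction, and leave open whether eventual tameness follows in ZFC from a model-theoretic assumption such as stability. At issue is whether compact cardinals are needed for stability theory, or only for classes to which that theory does not apply. For the other main application of \cite{boney}, eventual categoricity, a proof in ZFC has now been announced \cite{openai}.

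Earlier derivations of tameness from stability-theoretic hypotheses assume considerably more than a bound on the number of types. Shelah \cite{sh394} obtains tameness over saturated models from categoricity and amalgamation. Vasey \cite{twoframes} obtains $(\lambda,\lambda^+)$-tameness from superstable-like forking notions in $\lambda$ and $\lambda^+$, using weak diamond. Shelah and Vasey \cite{shva} obtain tameness from excellence, which they derive from categoricity under set-theoretic hypotheses. Here we start from type counting alone, allow strictly stable classes, and treat types over arbitrary models.

\begin{theo}\label{thmdichotomy}
Assume SCH, and $\square_\theta$ for every singular cardinal $\theta$ (both hold if $0^\sharp$ does not exist). Let $\ck$ be an AEC admitting intersections, and let $\delta>\LS(\ck)$ be inaccessible. Then at least one of the following holds:
\begin{enumerate}
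\item $\ck$ is $<\delta$-tame.
\item For some regular $\kappa\geq\delta$, a $\kappa$-strategically closed forcing makes $\ck$ unstable in $\kappa$.
\end{enumerate}
\end{theo}

The forcing in (2) adds no models of size less than $\kappa$, so $\ck$ has a canonical meaning in the extension. Thus, for a class whose stability survives such forcing, an inaccessible does the work of a strongly compact cardinal. By destroying stability wherever it can be destroyed, we obtain a statement that does not mention forcing.

\begin{theo}\label{thmcon}
If ZFC is consistent with a proper class of inaccessible cardinals, then it is consistent with the conjunction of the following:
\begin{enumerate}
\item There are no Mahlo cardinals.
\item Every AEC that admits intersections and is stable in all sufficiently large regular cardinals is tame.
\end{enumerate}
\end{theo}

To our knowledge, (2) was previously available only from a proper class of almost strongly compact cardinals. If the stability hypothesis is deleted from (2), it becomes equivalent to that axiom. So for classes with intersections, everything in Fact~\ref{factbu} beyond the strength of inaccessibles comes from instability. The stability hypothesis is the one that tameness itself predicts: under SCH, every tame class with amalgamation that is stable in unboundedly many cardinals satisfies it (see Corollary~\ref{corchar}).

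We do not settle the question of Boney and Unger in full. Theorem~\ref{thmcon} is a consistency result rather than a theorem of ZFC, and the argument makes essential use of intersections.

The method is suggested by the Whitehead problem. Baldwin and Shelah \cite{balsh} built non-tame classes by encoding elements of $\operatorname{Ext}(G,\mathbb Z)$ as Galois types. We go in the opposite direction, and treat the types that agree locally with a given one as a nonabelian $\operatorname{Ext}$. At regular cardinals we adapt the diagonalization of \cite{shwhite}, with generic objects in place of diamond, as in \cite{bendavid}. At singular cardinals we use Hodges' construction \cite{hodges} for Shelah's singular compactness theorem \cite{shsing}. The new difficulty lies at limit stages. Over $\mathbb Z$ a partial cocycle can always be continued, but in an AEC it may converge to the wrong type. We use the inaccessible to get past this once, and then use what has been proved at smaller cardinals to get past it at every larger one.

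Section~\ref{prelims} reviews the terminology. In Section~\ref{seclift} we show that a persistent failure to lift automorphisms yields instability in a forcing extension. Section~\ref{sectame} contains the induction on cardinals that proves Theorem~\ref{thmdichotomy}, and Section~\ref{seccon} proves Theorem~\ref{thmcon}. We assume familiarity with AECs, as in \cite{baldwinbk}, and with iterated forcing, as in \cite{cummings}.

\section{Preliminaries}\label{prelims}

Throughout, $\ck$ is an AEC with strong substructure relation $\prec$, and ``submodel'' means strong submodel. We discard all models of size less than $\LS(\ck)$, which does no harm to our hypotheses or conclusions. The following notion is due to Baldwin and Shelah \cite{balsh}; we need it only for sets of size at least $\LS(\ck)$.

\begin{defin}
The class $\ck$ \emph{admits intersections} if for every $N\in\ck$ and every $A\subseteq N$ with $|A|\geq\LS(\ck)$, there is a least submodel $\cl_N(A)$ of $N$ containing $A$.
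\end{defin}

We have $|\cl_N(A)|=|A|$, and coherence gives $\cl_N(A)=\cl_{N'}(A)$ whenever $N\prec N'$. It follows that $\ck$-embeddings preserve closures.

A \emph{Galois type} over $M$ is an equivalence class of pairs $(a,N)$ with $M\prec N$ and $a\in N$. The equivalence relation is generated by identifying two pairs when they can be amalgamated over $M$ so that the distinguished elements coincide. We write $S(M)$ for the set of types over $M$. With intersections, equality of types has a concrete description that does not require amalgamation.

\begin{fact}[{\cite[1.3]{balsh}, \cite[\S2]{universal}}]\label{facttypes}
Suppose that $\ck$ admits intersections. Then $(a,N)$ and $(b,N')$ have the same type over $M$ if and only if there is an isomorphism $\cl_N(Ma)\to\cl_{N'}(Mb)$ that fixes $M$ pointwise and sends $a$ to $b$.
\end{fact}

\begin{defin} Let $\kappa>\LS(\ck)$.
\begin{enumerate}
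\item $\ck$ is \emph{stable in $\kappa$} if $|S(M)|\leq\kappa$ whenever $|M|=\kappa$.
\item $\ck$ is \emph{$<\kappa$-tame} if any two types over a model $M$ that agree on all submodels of size less than $\kappa$ are equal. It is \emph{tame} if this holds for some $\kappa$.
\end{enumerate}
\end{defin}

We now recall the forcing notions involved.

\begin{defin}
Let $\kappa$ be regular and uncountable, and $\bP$ a poset. Two players build a descending sequence of conditions. Player I moves at odd stages, and Player II moves at even stages, including limits, beginning with the weakest condition. We say that $\bP$ is \emph{$\kappa$-strategically closed} if II has a strategy that lets her move at every stage below $\kappa$.
\end{defin}

Such a poset adds no sequences of length less than $\kappa$. The property is preserved by products with supports of size less than $\kappa$, by two-step iterations, and by iterations with inverse limits \cite[\S\S5, 7]{cummings}. We write $\Col(\kappa,\lambda)$ for the collapse of $\lambda$ to $\kappa$ by functions of size less than $\kappa$.

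\begin{remark}\label{rmkabs}
Let $\chi=\LS(\ck)$, and let $W$ be an extension of $V$ with no new $\chi$-sequences. In $W$, the isomorphic copies of the models of $\ck$ of size $\chi$ still satisfy the AEC axioms restricted to that cardinality. By \cite[II.1.23]{shbook} they generate, through directed unions, a unique AEC $\ck^W$ with L\"owenheim--Skolem number $\chi$. This is what we mean by $\ck$ in $W$. We use the following observations.
\begin{enumerate}
\item Models and embeddings of $\ck$ are models and embeddings of $\ck^W$.
\item If $\ck$ admits intersections then so does $\ck^W$, and closures computed in $V$ are unchanged. Indeed, let $A\subseteq N\in\ck^W$. The closure of a set $A_0\subseteq A$ of size $\chi$ is the same in every submodel of $N$ of size $\chi$ that contains it. These closures form a directed system, whose union is the least submodel of $N$ containing $A$.
\item Suppose that $\kappa>\chi$ and that $W$ has no new sequences of length less than $\kappa$. Then every model, or pair $M\prec N$, of size less than $\kappa$ in $\ck^W$ is isomorphic to one in $\ck$, because a witnessing directed system can be taken of size less than $\kappa$. By coherence, a model of $\ck$ acquires no new submodels of size less than $\kappa$.
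\end{enumerate}
\end{remark}

\begin{defin}\label{defind}
Let $\delta>\LS(\ck)$. We say that $\ck$ is \emph{indestructibly stable from $\delta$} if, for every regular $\kappa\geq\delta$, every $\kappa$-strategically closed poset forces that $\ck$ is stable in $\kappa$.
\end{defin}

Finally, we record what we need from the set-theoretic hypotheses of Theorem~\ref{thmdichotomy}. If $0^\sharp$ does not exist, both hypotheses follow from Jensen's covering lemma together with GCH and $\square$ in $L$; see \cite{jech}.

\begin{fact}\label{factset}\
\begin{enumerate}
\item Assume SCH. Let $\delta$ be inaccessible and $\kappa>\delta$ regular. Then either $\nu^{<\delta}<\kappa$ for all $\nu<\kappa$, or $\kappa$ is the successor of a singular cardinal.
\item Assume $\square_\theta$, with $\theta$ singular. Then there are clubs $C_\gamma\subseteq\gamma$ of order type less than $\theta$, for limit $\gamma<\theta^+$, such that for each $\alpha<\theta^+$ there are at most $\theta$ sets of the form $C_\gamma\cap\alpha$.
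\end{enumerate}
\end{fact}

\section{Stability and lifting}\label{seclift}

In this section and the next, $\ck$ admits intersections. We attach to each type a system of groups, which measures the choices made in identifying it with another type.

\begin{nota}
Let $p\in S(M)$ be represented by $(a,N)$. For $X\prec M$, let $N_X=\cl_N(Xa)$, and let $\Gamma_X$ be the group of automorphisms of $N_X$ that fix $X\cup\{a\}$ pointwise.
\end{nota}

If $X\prec Y\prec M$, every member of $\Gamma_Y$ maps $N_X$ onto itself, so there is a restriction homomorphism $\Gamma_Y\to\Gamma_X$. If $X$ is the union of a chain $(X_i)$, then $N_X=\bigcup_i N_{X_i}$, since the right-hand side is a submodel containing $Xa$. Hence $\Gamma_X$ is the inverse limit of the $\Gamma_{X_i}$.

\begin{defin} The following notions are relative to $p$.
\begin{enumerate}
\item A submodel $X\prec M$ of size less than $\kappa$ is \emph{$\kappa$-liftable} if $\Gamma_Y\to\Gamma_X$ is onto whenever $X\prec Y\prec M$ and $|Y|<\kappa$.
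\item A \emph{smooth chain} is an increasing continuous chain $(X_i)$ of submodels of $M$, of limit length, such that every $\Gamma_{X_{i+1}}\to\Gamma_{X_i}$ is onto. Repetitions are allowed.
\end{enumerate}
\end{defin}

\begin{lemma}\label{lemsmooth}
Let $(X_i)$ be a smooth chain with union $X$.
\begin{enumerate}
\item The restriction $\Gamma_X\to\Gamma_{X_0}$ is onto.
\item If $q\in S(X)$ agrees with $p$ on every $X_i$, then $q=p\rest X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift at successors and take unions at limits.

For (2), let $(b,N')$ represent $q$. We build an increasing sequence of isomorphisms $f_i\colon N_{X_i}\to\cl_{N'}(X_ib)$ that fix $X_i$ and send $a$ to $b$. Fact~\ref{facttypes} provides $f_0$, and at limits we take unions. Given $f_i$, let $h$ be any such isomorphism for $X_{i+1}$. Then $h^{-1}f_i\in\Gamma_{X_i}$. Lift it to $\sigma\in\Gamma_{X_{i+1}}$ and set $f_{i+1}=h\sigma$. The union of the $f_i$ witnesses $q=p\rest X$.
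\end{proof}

Our aim is therefore to produce smooth chains. For the rest of the section, suppose that $|M|=\kappa$, where $\kappa>\LS(\ck)$ is regular. Fix a \emph{resolution} of $M$, that is, an increasing continuous chain $(X_\alpha)_{\alpha<\kappa}$ of submodels of size less than $\kappa$ with union $M$. Write $N_\alpha$ and $\Gamma_\alpha$ for $N_{X_\alpha}$ and $\Gamma_{X_\alpha}$. We obtain new types by gluing the $N_\alpha$ together in other ways.

\begin{defin}
A \emph{cocycle on $\eta\leq\kappa$} is a family $g=(g_{\alpha\beta})_{\alpha\leq\beta<\eta}$ such that $g_{\alpha\beta}\in\Gamma_\alpha$, $g_{\alpha\alpha}=1$, and
$$g_{\alpha\gamma}=(g_{\beta\gamma}\rest N_\alpha)\,g_{\alpha\beta}\qquad(\alpha\leq\beta\leq\gamma<\eta).$$
A cocycle on $\eta+1$ has \emph{height} $\eta$. Let $\bT$ be the poset of cocycles on successor ordinals below $\kappa$, ordered by extension.
\end{defin}

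A condition can be extended to any greater height by using identity maps, so a generic filter gives a cocycle on $\kappa$.

Let $g$ be a cocycle on a limit ordinal $\gamma\leq\kappa$, and put $X_\kappa=M$. Regard each $g_{\alpha\beta}$ as a $\ck$-embedding $N_\alpha\to N_\beta$, and let $N^g\in\ck$ be the colimit. The maps fix $X_\alpha a$, so we may assume that $X_\gamma\prec N^g$ and $a\in N^g$. The image of $N_\alpha$ in $N^g$ is then the closure of $X_\alpha a$, and $N^g$ is the closure of $X_\gamma a$. Let $p^g\in S(X_\gamma)$ be the type of $(a,N^g)$. By Fact~\ref{facttypes}, it agrees with $p$ on $X_\alpha$ for every $\alpha<\gamma$.

In general a cocycle on a limit ordinal $\gamma<\kappa$ need not extend to $\gamma+1$. We have two ways of dealing with this.

\begin{lemma}\label{lemclosed}
The poset $\bT$ is $\kappa$-strategically closed if either of the following holds.
\begin{enumerate}
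\item[(a)] For all $\alpha<\beta<\kappa$, the groups $\Gamma_{\alpha+1}$ and $\Gamma_\beta$ have the same image in $\Gamma_\alpha$.
\item[(b)] For every limit $\gamma<\kappa$, the only type over $X_\gamma$ that agrees with $p$ on all $X_\alpha$, $\alpha<\gamma$, is $p\rest X_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). At each of her moves after the opening one, II marks an ordinal $\eta$, chooses $u_\eta\in\Gamma_\eta$, and plays a condition of height $\eta+1$ with $g_{\eta,\eta+1}=u_\eta^{-1}$. She maintains that
\begin{equation}\label{eqmarked}
u_{\eta'}\rest N_\eta=g_{\eta\eta'}\,u_\eta\qquad\text{for all marked }\eta<\eta'.
\end{equation}

Suppose that I has just played a condition of height $\eta'$. Then II marks $\eta'$. If this is her first mark, she takes $u_{\eta'}=1$. Otherwise, let $\eta$ be her previous mark. We have
$$g_{\eta\eta'}\,u_\eta=g_{\eta+1,\eta'}\rest N_\eta,$$
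which lies in the image of $\Gamma_{\eta+1}$. By (a) it lifts to some $u_{\eta'}\in\Gamma_{\eta'}$. The cocycle identity gives \eqref{eqmarked} for the earlier marks as well.

At a limit stage, the previous moves form a cocycle on a limit ordinal $\gamma$ in which the marks are cofinal. For $\alpha<\gamma$ set
$$g_{\alpha\gamma}=(u_\eta^{-1}\rest N_\alpha)\,g_{\alpha\eta},$$
where $\eta\geq\alpha$ is marked. By \eqref{eqmarked} this does not depend on $\eta$, and it defines a cocycle of height $\gamma$. Now II marks $\gamma$ and takes $u_\gamma=1$. This preserves \eqref{eqmarked}, as $g_{\eta\gamma}u_\eta=1$ for marked $\eta<\gamma$.

Assume (b). It suffices to extend an arbitrary cocycle $g$ on a limit ordinal $\gamma<\kappa$ to $\gamma+1$. We have $p^g=p\rest X_\gamma$, so there is an isomorphism $N^g\to N_\gamma$ fixing $X_\gamma a$. The composite $N_\alpha\to N^g\to N_\gamma$ fixes $X_\alpha a$, and therefore has image $N_\alpha$. Take it as $g_{\alpha\gamma}$.
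\end{proof}

\begin{theo}\label{thmtwist}
Suppose that $\bT$ is $\kappa$-strategically closed, and that $X_\gamma$ fails to be $\kappa$-liftable for stationarily many $\gamma<\kappa$. Then some $\kappa$-strategically closed poset forces that there are more than $\kappa$ types over $M$, all of which agree with $p$ on every $X_\alpha$.
\end{theo}

\begin{proof}
Choose $\lambda=\lambda^{<\kappa}\geq|\bT|+\kappa$, and let $\bQ$ be the product of $\lambda^+$ copies of $\bT$ with supports of size less than $\kappa$. It is $\kappa$-strategically closed, and it has the $\lambda^+$-chain condition by the $\Delta$-system lemma. So it is enough to show that the generic cocycles $g$ and $g'$ at any two distinct coordinates give distinct types.

Suppose that a condition $r$ forces $p^g=p^{g'}$. Then $r$ forces that there is an isomorphism $N^g\to N^{g'}$ fixing $Ma$. Such an isomorphism respects the closure of each $X_\alpha a$. Hence there are names $\dot u_\alpha$ for members of $\Gamma_\alpha$ such that $r$ forces
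\begin{equation}\label{eqiso}
\dot u_\beta\rest N_\alpha=g'_{\alpha\beta}\,\dot u_\alpha\,g_{\alpha\beta}^{-1}\qquad(\alpha\leq\beta<\kappa).
\end{equation}
Note that $\bQ$ does not change the groups $\Gamma_\alpha$.

Run the game on $\bQ$ for $\kappa$ moves, with II following her strategy, to obtain $(r_\xi)_{\xi<\kappa}$. At stage $2\alpha+1$, Player I plays a condition below $r$ that decides $\dot u_\alpha$ and has height at least $\alpha$ in both of our coordinates. For club many limit $\gamma<\kappa$, all heights reached in these two coordinates before stage $\gamma$ are less than $\gamma$. Choose such a $\gamma$ for which $X_\gamma$ is not $\kappa$-liftable. There are then $\beta>\gamma$ and $\sigma\in\Gamma_\gamma$ such that $\sigma$ does not lift to $\Gamma_\beta$.

Truncate the two coordinates of $r_\gamma$ to height $\gamma$. The resulting condition $r'$ still lies below every $r_\xi$ with $\xi<\gamma$. It decides $\dot u_\alpha$, $g_{\alpha\gamma}$ and $g'_{\alpha\gamma}$ for every $\alpha<\gamma$. By \eqref{eqiso} and continuity, it therefore decides $\dot u_\gamma$, say to be $u$. Extend both coordinates to height $\beta$ by setting
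$$g_{\gamma\epsilon}=1,\qquad g'_{\gamma\epsilon}=\sigma u^{-1},\qquad g_{\epsilon\epsilon'}=g'_{\epsilon\epsilon'}=1\qquad(\gamma<\epsilon\leq\epsilon'\leq\beta),$$
the remaining values being given by the cocycle identity. By \eqref{eqiso}, this condition forces $\dot u_\beta\rest N_\gamma=\sigma$, contradicting the choice of $\sigma$.
\end{proof}

\section{Lifting and tameness}\label{sectame}

We now prove Theorem~\ref{thmdichotomy}. Throughout the section we assume SCH and $\square_\theta$ for all singular $\theta$, that $\delta>\LS(\ck)$ is inaccessible, and that $\ck$ is indestructibly stable from $\delta$. We must show that $\ck$ is $<\delta$-tame.

Theorem~\ref{thmtwist} concerns $\kappa$-liftable submodels of a model of size $\kappa$. To pass singular cardinals we need them inside larger models too, in the following form.

\begin{defin}
Let $\kappa$ be regular and $p\in S(M)$. A \emph{$\kappa$-hull operator} for $p$ is a function $\Sigma$ defined on the sequences $s=(A_\xi)_{\xi<\ell}$, where $0<\ell<\kappa$ and each $A_\xi$ is a subset of $M$ of size less than $\kappa$, such that:
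\begin{enumerate}
\item $\Sigma(s)$ is a $\kappa$-liftable submodel of $M$ containing every $A_\xi$;
\item $\Sigma(s\rest\xi)\subseteq\Sigma(s)$ for $0<\xi<\ell$;
\item if $\ell$ is a limit, then $\Sigma(s)=\bigcup_{0<\xi<\ell}\Sigma(s\rest\xi)$.
\end{enumerate}
\end{defin}

Along any sequence of limit length at most $\kappa$, the values of $\Sigma$ on the proper nonempty initial segments form a smooth chain. We prove the following two statements by simultaneous induction on cardinals $\mu\geq\delta$.

\begin{itemize}
\item[$(H_\mu)$] If $\mu$ is regular, every type over a model of size at least $\mu$ has a $\mu$-hull operator.
\item[$(R_\mu)$] If $p\in S(M)$, $|M|=\mu$, and $A\subseteq M$ has size less than $\mu$, then $M$ is the union of a smooth chain of submodels of size less than $\mu$ that contain $A$.
\end{itemize}

\begin{lemma}\label{lemconseq}
Let $\mu\geq\delta$, and assume $(R_\nu)$ for $\delta\leq\nu<\mu$.
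\begin{enumerate}
\item Two types over a model of size less than $\mu$ are equal if they agree on all submodels of size less than $\delta$.
\item If $\delta\leq\kappa\leq\mu$, then for any type, every $\kappa$-liftable submodel is $\mu$-liftable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lemsmooth}(2) by induction on the size of the model.

For (2), let $X$ be $\kappa$-liftable for $p\in S(M)$, and let $X\prec Y\prec M$ with $|Y|<\mu$. We show by induction on $|Y|$ that $\Gamma_Y\to\Gamma_X$ is onto. We may assume that $|Y|\geq\kappa$. Apply $(R_{|Y|})$ to $p\rest Y$ and $A=X$, and let $Y_0$ be the first member of the chain. Then $\Gamma_Y\to\Gamma_{Y_0}$ is onto by Lemma~\ref{lemsmooth}(1), and $\Gamma_{Y_0}\to\Gamma_X$ is onto by induction.
\end{proof}

The next lemma, an adaptation of \cite{hodges}, combines the hull operators below a singular cardinal. We use it both at that cardinal and at its successor.

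\begin{lemma}\label{lemgrid}
Let $\theta>\delta$ be singular, and assume $(H_\nu)$ and $(R_\nu)$ for $\delta\leq\nu<\theta$. Let $p\in S(M)$ with $|M|\geq\theta$. There is a function $\Phi$, defined on sequences of successor length less than $\theta$ from $[M]^{\leq\theta}$ and with values in $[M]^{\leq\theta}$, that has the following property. For every sequence $s=(A_\xi)_{\xi<\ell}$ from $[M]^{\leq\theta}$ of limit length $\ell<\theta$, there is a smooth chain $(Z_j)$ of submodels of size less than $\theta$ such that:
\begin{enumerate}
\item $\bigcup_jZ_j$ contains every $A_\xi$, and if $|A_\xi|<\theta$ then some $Z_j$ contains $A_\xi$;
\item each $Z_j$ is the union of a smooth chain, every member of which is contained in $\Phi(s\rest(\xi+1))$ for some $\xi<\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\theta_j)_{j<\cf\theta}$ be an increasing continuous sequence of cardinals cofinal in $\theta$, with $\theta_0\geq\delta+\cf\theta$. Let $\Sigma_j$ be a $\theta_j^+$-hull operator for $p$. Fix an enumeration of each $B\in[M]^{\leq\theta}$ in order type $|B|$, and let $B[j]$ consist of the elements with index less than $\theta_j$. The sets $B[j]$ increase continuously with $j$ and have union $B$. Also $B[j]=B$ when $|B|\leq\theta_j$.

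Given $s$, we define $B^\xi_j$ and $Y^\xi_j$ by recursion on $\xi$, for all $j$ with $\xi<\theta_j$:
$$B^\xi_j=A_\xi[j]\cup\bigcup\{Y^\zeta_k[j] : \zeta<\xi,\ k<\cf\theta,\ \zeta<\theta_k\},\qquad Y^\xi_j=\Sigma_j\bigl((B^\zeta_j)_{\zeta\leq\xi}\bigr).$$
Both sets have size at most $\theta_j$ and depend only on $s\rest(\xi+1)$. Let $\Phi(s\rest(\xi+1))$ be the union of the sets $Y^\xi_j$ over all $j$ with $\xi<\theta_j$.

For those $j$ with $\ell\leq\theta_j$, set
$$Z_j=\Sigma_j\bigl((B^\xi_j)_{\xi<\ell}\bigr)=\bigcup_{\xi<\ell}Y^\xi_j.$$
The values of $\Sigma_j$ on the initial segments of $(B^\xi_j)_{\xi<\ell}$ witness (2). Since $Y^\xi_j=Y^\xi_j[j]\subseteq B^{\xi+1}_j$, we also have $Z_j=\bigcup_{\xi<\ell}B^\xi_j$. In other words,
$$Z_j=\bigcup_{B\in\mathcal B}B[j],$$
where $\mathcal B$ is the family of all the $A_\xi$ and all the $Y^\xi_k$. This family does not depend on $j$. So the chain $(Z_j)$ is increasing and continuous, and (1) holds. Finally, $Z_j$ is $\theta_j^+$-liftable, hence $\theta$-liftable by Lemma~\ref{lemconseq}(2). The chain is therefore smooth.
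\end{proof}

\begin{theo}\label{thminduction}
The statements $(H_\mu)$ and $(R_\mu)$ hold for every cardinal $\mu\geq\delta$.
\end{theo}

\begin{proof}
Assume both statements below $\mu$. If $\mu$ is singular, we need only prove $(R_\mu)$. Apply Lemma~\ref{lemgrid} to the $\omega$-sequence $(A,M,M,\dots)$. A tail of the chain $(Z_j)$ is as required.

So let $\mu=\kappa$ be regular. It is enough to prove $(H_\kappa)$, since $(R_\kappa)$ then follows by applying a hull operator to $A$ followed by an enumeration of the singletons of $M$.

Fix $p\in S(M)$ with $|M|\geq\kappa$, and let $G$ be generic for $\Col(\kappa,|M|)$. In $V[G]$ the model $M$ has size $\kappa$. By Remark~\ref{rmkabs}, its submodels of size less than $\kappa$ are unchanged, as are their groups and the types over them. In particular, $\kappa$-liftability is absolute between $V$ and $V[G]$, and Lemma~\ref{lemconseq}(1) for $\mu=\kappa$ remains true. Hull operators at smaller cardinals, and the functions given by Lemma~\ref{lemgrid} for $\theta<\kappa$, also keep their properties.

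We claim that in $V[G]$ there is a resolution $(X_\alpha)_{\alpha<\kappa}$ of $M$ satisfying (a) or (b) of Lemma~\ref{lemclosed}. By Fact~\ref{factset}(1), three cases suffice.

\smallskip
\emph{Case 1: $\kappa=\delta$.} Suppose that $X_\alpha$ has been chosen. Since $\delta$ is still inaccessible, $|\Gamma_\alpha|<\delta$. For each $\sigma\in\Gamma_\alpha$ that fails to lift to some submodel of size less than $\delta$, choose one such submodel. Let $X_{\alpha+1}$ contain all of them. Then a member of $\Gamma_\alpha$ that lifts to $\Gamma_{\alpha+1}$ lifts to every later $\Gamma_\beta$. This is (a).

\smallskip
\emph{Case 2: $\kappa>\delta$, and $\nu^{<\delta}<\kappa$ for all $\nu<\kappa$.} Let $\Sigma$ be a $\delta$-hull operator for $p$. The cardinal arithmetic allows us to choose the resolution so that $\Sigma(s)\subseteq X_{\alpha+1}$ whenever $s$ is a sequence of subsets of $X_\alpha$ in the domain of $\Sigma$.

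To verify (b), let $\gamma<\kappa$ be a limit and let $q\in S(X_\gamma)$ agree with $p$ on all $X_\alpha$ with $\alpha<\gamma$. By Lemma~\ref{lemconseq}(1), it suffices to show that $q$ agrees with $p$ on each $Y\prec X_\gamma$ of size less than $\delta$. This is clear if $Y$ is contained in some $X_\alpha$ with $\alpha<\gamma$. Otherwise $\cf\gamma<\delta$. Take $(\alpha_\xi)_{\xi<\cf\gamma}$ increasing and cofinal in $\gamma$, and let $s=(Y\cap X_{\alpha_\xi})_{\xi<\cf\gamma}$. For $0<\xi<\cf\gamma$ we have $\Sigma(s\rest\xi)\prec X_{\alpha_\xi+1}$, so $q$ agrees with $p$ on $\Sigma(s\rest\xi)$. These submodels form a smooth chain whose union contains $Y$, and Lemma~\ref{lemsmooth}(2) applies.

\smallskip
\emph{Case 3: $\kappa=\theta^+>\delta$, with $\theta$ singular.} Take $\Phi$ from Lemma~\ref{lemgrid} and $(C_\gamma)$ from Fact~\ref{factset}(2). Choose the resolution so that
$$\Phi\bigl((X_\beta)_{\beta\in C_\gamma\cap(\alpha+1)}\bigr)\subseteq X_{\alpha+1}\qquad\text{whenever }\alpha\in C_\gamma,$$
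where sets of ordinals are listed in increasing order. For each $\alpha$ this imposes at most $\theta$ requirements.

Let $\gamma$ and $q$ be as in Case 2, and apply Lemma~\ref{lemgrid} to $s=(X_\beta)_{\beta\in C_\gamma}$. Each $Z_j$ is the union of a smooth chain whose members lie in models $X_{\alpha+1}$ with $\alpha<\gamma$. So $Z_j\prec X_\gamma$, and $q$ agrees with $p$ on $Z_j$ by Lemma~\ref{lemsmooth}(2). The $Z_j$ themselves form a smooth chain with union $X_\gamma$. A second application of Lemma~\ref{lemsmooth}(2) gives $q=p\rest X_\gamma$. This is (b), and the claim is proved.

\smallskip
The poset $\bT$ of this resolution is thus $\kappa$-strategically closed in $V[G]$. A $\kappa$-strategically closed extension of $V[G]$ is also such an extension of $V$, so $\ck$ is stable in $\kappa$ there. By Theorem~\ref{thmtwist}, applied in $V[G]$, the submodel $X_\alpha$ is $\kappa$-liftable for club many $\alpha$. Restricting to such a club, we obtain a resolution of $M$ consisting of $\kappa$-liftable submodels.

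It remains to return to $V$. Since $G$ was arbitrary, there is a name $(\dot X_\alpha)_{\alpha<\kappa}$ forced to be such a resolution. By recursion on the length of $s$ we choose $r_s\in\Col(\kappa,|M|)$, an ordinal $\alpha_s<\kappa$ and a set $\Sigma(s)$ containing the terms of $s$, such that
$$r_s\Vdash\dot X_{\alpha_s}=\Sigma(s).$$
We require that $r_s$ decrease and $\alpha_s$ increase as $s$ is extended. At a successor step this is possible because the resolution exhausts $M$ and its members lie in $V$. At a limit step, take the union of the conditions, the supremum of the ordinals and the union of the sets; the displayed statement persists by continuity of the resolution. Each $\Sigma(s)$ is a $\kappa$-liftable submodel in a generic extension, hence in $V$. So $\Sigma$ is a $\kappa$-hull operator for $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdichotomy}]
If alternative (2) fails, then $\ck$ is indestructibly stable from $\delta$. By Theorem~\ref{thminduction}, $(R_\mu)$ holds for all $\mu\geq\delta$. By Lemma~\ref{lemconseq}(1), $\ck$ is $<\delta$-tame.
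\end{proof}

\begin{remark}\
\begin{enumerate}
\item Nothing changes if $a$ is a tuple of a fixed length less than $\delta$. Indestructible stability for types of that length implies $<\delta$-tameness for them.
\item Stability was used only to bound the number of types over a model of size $\kappa$ that agree with a given type on all smaller submodels.
\end{enumerate}
\end{remark}

\section{Consistency Theorem}\label{seccon}

We now construct a model in which Theorem~\ref{thmdichotomy} accounts for every stable class with intersections. The construction follows the usual pattern for maximality principles, cf.\ \cite{fuchs}: once an instance of instability has been forced, sufficiently closed forcing cannot remove it.

\begin{proof}[Proof of Theorem~\ref{thmcon}]
Pass to $L$, and cut the universe at the least Mahlo cardinal if there is one. We may thus assume $V=L$, that there is a proper class of inaccessibles, and that there are no Mahlo cardinals.

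By Remark~\ref{rmkabs}, an AEC is coded by a set: its vocabulary, together with representatives of its models and embeddings of size $\LS(\ck)$. Fix a definable enumeration $(\tau_\xi)_{\xi\in\mathrm{Ord}}$ of $L$ in which every set appears unboundedly often. We define an iteration $(\bP_\xi,\dot\bQ_\xi)_{\xi\in\mathrm{Ord}}$, with inverse limits at all limit ordinals, together with inaccessibles $\delta_\xi$ and cardinals $\beta_\xi\geq\delta_\xi$.

At stage $\xi$, let $\delta_\xi$ be the least inaccessible above $|\bP_\xi|$ and $\sup_{\zeta<\xi}\beta_\zeta$. In the extension by $\bP_\xi$, ask whether both of the following hold:
\begin{itemize}
\item $\tau_\xi$ is a $\bP_\zeta$-name, for some $\zeta\leq\xi$, whose value codes an AEC $\ck$ admitting intersections with $\LS(\ck)<\delta_\xi$;
\item some $\delta_\xi^+$-strategically closed poset forces that $\ck$ is unstable in a regular cardinal greater than $\delta_\xi$.
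\end{itemize}
If so, let $\dot\bQ_\xi$ name such a poset. Otherwise let it name the trivial poset. Let $\beta_\xi$ exceed every possible value of the least cardinal witnessing the second item. All choices are made using the well-ordering of $L$.

The part of the iteration from stage $\xi$ on is forced to be $\delta_\xi^+$-strategically closed. By the standard argument for progressively closed iterations (see \cite{reitz}), the final extension $L[G]$ satisfies ZFC, and each of its sets belongs to some $L[G_\xi]$. Each $\delta_\xi$ remains inaccessible, since the forcing before stage $\xi$ is small and the rest adds no subsets of $\delta_\xi$. A Mahlo cardinal of $L[G]$ would be Mahlo in $L$, so (1) holds.

For (2), work in $L[G]$. Let $\ck$ admit intersections and be stable in every regular cardinal above some $\chi\geq\LS(\ck)$. Choose $\xi$ such that $\delta_\xi>\chi$ and $\tau_\xi$ is a $\bP_\zeta$-name for a code of $\ck$, with $\zeta\leq\xi$. No $\chi$-sequences are added from stage $\xi$ on. Hence, for every $\eta\geq\xi$, this code defines an AEC with intersections in $L[G_\eta]$, whose interpretation in $L[G]$ is $\ck$.

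We claim that the second item failed at stage $\xi$. Otherwise, $L[G_{\xi+1}]$ contains a regular $\kappa$ with $\delta_\xi<\kappa<\beta_\xi$ and a model of size $\kappa$ carrying $\kappa^+$ distinct types. The rest of the iteration adds no $\kappa^+$-sequences. So $\kappa$ stays regular, $\kappa^+$ is preserved, and by Fact~\ref{facttypes} the types stay distinct. This contradicts the choice of $\chi$.

Put $\delta=\delta_{\xi+1}$ and let $\eta>\xi$. Suppose that $\kappa\geq\delta$ is regular and $\bQ$ is $\kappa$-strategically closed in $L[G_\eta]$. The iteration from $\xi$ to $\eta$ followed by $\bQ$ is a $\delta_\xi^+$-strategically closed forcing over $L[G_\xi]$, as is its restriction below any condition. By the claim, it cannot make $\ck$ unstable in $\kappa$. So $\ck$ is indestructibly stable from $\delta$ in $L[G_\eta]$. This model is a set-generic extension of $L$, so it does not contain $0^\sharp$. By Theorem~\ref{thmdichotomy}, it satisfies that $\ck$ is $<\delta$-tame.

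Finally, let $(a,N)$ and $(b,N')$ represent types over $M$ in $L[G]$ that agree on all submodels of size less than $\delta$. Choose $\eta>\xi$ so that these structures lie in $L[G_\eta]$ and have size less than $\delta_\eta$. By Remark~\ref{rmkabs}(3) and Fact~\ref{facttypes}, the types agree on all such submodels in $L[G_\eta]$ too. They are therefore equal there, and so in $L[G]$.
\end{proof}

The model $L[G]$ has no measurable cardinals, so the classes of \cite{boun} include a non-tame AEC with intersections and amalgamation in it. For stable classes, on the other hand, we obtain an analogue of Fact~\ref{factbu} in which the stability spectrum takes the place of the large cardinal. Following \cite{LRclass} and \cite[\S4]{boli}, let $\ck^<$ be the category of pointed spans representing two types over a common model. Let $\ck^\square$ be the category of commutative squares identifying the two points, and $F\colon\ck^\square\to\ck^<$ the forgetful functor. Under amalgamation, the powerful image of $F$ consists of the spans whose two types are equal.

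\begin{cor}\label{corchar}
In the model constructed above, let $\ck$ be an AEC with amalgamation that admits intersections and is stable in unboundedly many cardinals. The following are equivalent:
\begin{enumerate}
\item $\ck$ is stable in all sufficiently large regular cardinals.
\item For some regular $\kappa$, the powerful image of $F$ is closed under $\kappa$-directed colimits in $\ck^<$.
\item $\ck$ is tame.
\end{enumerate}
\end{cor}

\begin{proof}
The implication from (1) to (3) is Theorem~\ref{thmcon}. Conversely, a tame AEC with amalgamation that is stable in unboundedly many cardinals is, for some $\chi$, stable in all sufficiently large $\lambda$ with $\lambda^\chi=\lambda$ \cite{grovan,infstab}. As $L$ has no Mahlo cardinals, $0^\sharp$ does not exist in $L[G]$, and SCH holds. So $\lambda^\chi=\lambda$ for every regular $\lambda>2^\chi$, which gives (1).

For the equivalence of (2) and (3) we argue as in \cite{LRclass}, and may take $\kappa>\LS(\ck)$ regular. A span over $M$ is the $\kappa$-directed colimit of its restrictions to submodels of size less than $\kappa$, so (2) implies $<\kappa$-tameness. In the other direction, consider a $\kappa$-directed colimit of spans in the powerful image. Every submodel of its base of size less than $\kappa$ comes from some stage, so the two types agree on it. By $<\kappa$-tameness they are equal.
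\end{proof}

\section{Further considerations}

The main remaining question is whether statement (2) of Theorem~\ref{thmcon} is provable in ZFC, or at least true in $L$. The collapse in Theorem~\ref{thminduction} turns failures of lifting that are scattered through a large model into a stationary set of failures along a single chain. A proof without forcing would presumably have to build a model containing such a chain from the stability of the class itself.

A smaller question is whether the inaccessibles are needed. They are essential only to Case~1 of Theorem~\ref{thminduction}, where they make the images of the groups $\Gamma_Y$ stabilize. Another way to start the induction might reduce the hypothesis of Theorem~\ref{thmcon} to the consistency of ZFC.

Finally, one would like to replace intersections by amalgamation. There is then no canonical model generated by $Xa$, and automorphisms would have to be replaced by embeddings into a monster model that preserve types over $M$. We do not know how to continue the resulting twisted constructions through limit stages.

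\end{document}
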